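# Growth constants for the resistances of networks of equal resistors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the distinct resistances that can be obtained by combining $n$ unit resistors in series and in parallel. Amengual observed numerically in 2000 that their number grows roughly like $2.55^n$. We prove that its $n$-th root converges, and that the limit is strictly smaller than Khan's upper bound $(3+\sqrt5)/2$.

The convergence holds for every class of networks closed under series and parallel composition. It also holds for the aspect ratios of rectangles tiled by at most $n$ squares, and for the integers of complexity at most $n$.

The proof attaches a small random network to a large one, so that the denominator of its resistance has few prime factors. Two resistances prepared in this way can almost be recovered from their sum.

**Contents.** 1. Introduction. 2. Preparing a resistance. 3. Counting sums. 4. The series-parallel class. Appendix A. A superadditivity lemma.

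## 1. Introduction

This paper concerns the number of *values* taken by a recursively built family of networks. The networks themselves can be counted by generating functions. Their resistances are harder to count, because unrelated networks often share the same one. We begin with some definitions and the known estimates.

### 1.1. Networks and their resistances

A *network* is a finite connected multigraph with two distinct marked vertices, its *terminals*. Each edge is a unit resistor, and the *size* of the network is its number of edges. Its *resistance* is the effective resistance between the terminals, which is a positive rational number.

Networks of resistances $x$ and $y$ can be composed in series or in parallel. The resulting resistances are
$$x+y\qquad\text{and}\qquad x\parallel y:=\Big(\frac1x+\frac1y\Big)^{-1}.$$

**Definition 1.1.** A class of networks is *closed* if it contains the single edge and is stable under both compositions. The smallest closed class is that of *series-parallel* networks.

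Other examples are the class of all networks, and the class of *planar* networks, those which can be drawn in the plane with both terminals on a common face.

Let $A_n$ be the number of distinct resistances of series-parallel networks of size $n$. This sequence starts with $1,2,4,9,22,53,131,337$, and is entry A048211 of [10].

- The enumeration of series-parallel networks goes back to MacMahon [8] and to Riordan and Shannon [11]. Up to reordering of components, their number has growth rate about $3.56$.
- Amengual [1] computed the first values of $A_n$ and observed the much smaller rate $2.55$.
- Khan [7] used Fibonacci bounds on numerators and denominators to show that $A_n=O(\varphi^{2n})$. Here $\varphi=(1+\sqrt5)/2$, so that $\varphi^2\approx2.618$.

A related line of work asks for the smallest network with a prescribed resistance; see Kenyon [6] and Chan, Kontorovich and Pak [4].

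To our knowledge, it was not known whether $A_n^{1/n}$ has a limit, nor whether the base $\varphi^2$ can be lowered. The usual argument for the existence of a limit concatenates two objects injectively. It does not apply here, since $x+y$ does not determine $x$ and $y$.

### 1.2. The cost viewpoint

We use very few properties of networks. The *height* of a reduced fraction $p/q>0$ is $H(p/q)=\max(p,q)$.

**Definition 1.2.** A *cost function* is a map $c:\mathbb Q_{>0}\to\{1,2,\dots\}$ such that $c(1)=1$ and, for all $x,y$,
$$c(x+y)\le c(x)+c(y),\qquad c(x\parallel y)\le c(x)+c(y),\qquad H(x)\le2^{c(x)}.$$
For real $n\ge1$, we write $a(n)$ for the number of $x$ with $c(x)\le n$.

**Example 1.3.** Given a closed class, let $c(x)$ be the least size of a network of the class with resistance $x$. Such a network exists by the Euclidean algorithm (see Section 2.1). By Kirchhoff's formula, the resistance of a network is the number of spanning trees after identification of the terminals, divided by the number of spanning trees. In size $n$, both numbers are at most $2^n$. Hence $c$ is a cost function.

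**Example 1.4.** Let $c(x)$ be the least number of squares tiling a rectangle of width $1$ and height $x$. After rescaling, two tilings can be stacked or placed side by side, which gives the first two inequalities. Brooks, Smith, Stone and Tutte [2] showed that a tiling by $n$ squares yields a network of size $n$ and resistance $x$. This gives the third.

### 1.3. Our results: Existence of growth constants

**Theorem 1.5** (Main Theorem). *For every cost function, there are constants $\lambda\in[2,4]$ and $K$ such that*
$$\lim_{n\to\infty}a(n)^{1/n}=\lambda\qquad\text{and}\qquad a(n)\le\lambda^n e^{Kn^{2/3}}\quad\text{for all }n\ge1.$$

Adding one resistor in series shows that, in a closed class, the number of resistances in size exactly $n$ is nondecreasing in $n$. It therefore lies between $a(n)/n$ and $a(n)$, and we obtain the following.

**Corollary 1.6.** *In every closed class, the number of distinct resistances of networks of size $n$ is $\lambda^{n+o(n)}$, where $\lambda$ depends on the class. In particular, the limit*
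$$\lambda_{\mathrm{sp}}=\lim_{n\to\infty}A_n^{1/n}$$
*exists. So do the corresponding limits for planar networks and for all networks.*

By Example 1.4, the number of aspect ratios of rectangles tiled by at most $n$ squares also has a growth constant.

The argument has a multiplicative version. The *complexity* $\|x\|$ of a positive integer is the least number of ones needed to write it using additions and multiplications. It was introduced by Mahler and Popken [9]; see also Guy [5].

**Theorem 1.7.** *The sequence $\#\{x:\|x\|\le n\}^{1/n}$ converges.*

### 1.4. Our results: Below the Fibonacci bound

Ladder networks reach heights of order $\varphi^n$, so the height estimate behind Khan's bound has the right exponential rate. The resulting count does not.

**Theorem 1.8.** *We have $\lambda_{\mathrm{sp}}<\varphi^2$.*

**Remark 1.9.** We do not determine any of these constants, and the gap in Theorem 1.8 is not made explicit. In particular, the value $\lambda_{\mathrm{sp}}\approx2.55$ remains a numerical estimate.

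### 1.5. Outline of the proof

If $y$ and $y'$ have coprime denominators, then $y$ modulo $1$ can be read off the partial fraction expansion of $y+y'$. One only needs to know which primes belong to $y$.

There are two obstacles. The denominators need not be coprime. Moreover, an integer below $2^n$ may have of the order of $n/\log n$ prime factors. An error of that order is just too large for a superadditivity argument, because $\sum1/(n\log n)$ diverges. We proceed in three steps.

**Step 1: Preparation.** We place a random network of expected size $O(n^{2/3})$ in parallel with each of two given networks. On average, the new denominators have $O(n^{2/3})$ prime factors, and the logarithm of their greatest common divisor is $O(n^{2/3})$.

**Step 2: Decoding.** We compose the two prepared networks in series. Each resistance then arises from at most $e^{O(n^{2/3})}$ of the original pairs.

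**Step 3: Passing to the limit.** These errors are small enough for an argument of de Bruijn and Erdős [3] to apply.

Theorem 1.8 is proved separately. We show that few networks have a height close to the maximum.

### 1.6. Organization of the paper

- Section 2 contains the estimates for Step 1.
- In Section 3 we carry out Step 2 and deduce Theorems 1.5 and 1.7.
- Section 4 proves Theorem 1.8.
- The lemma needed for Step 3 is in Appendix A.

## 2. Preparing a resistance

**Notation.** *Throughout Sections 2 and 3, $\ell$ denotes a prime and $v_\ell$ the $\ell$-adic valuation. We write $\omega(d)$ for the number of distinct prime factors of $d$. Fractions are reduced, and implied constants are absolute. In this section, $P$ is an odd prime and $\mathbf u$ is uniform in $\{1,\dots,P-1\}$.*

### 2.1. A supply of cheap fractions

Let $s(x)$ be the sum of the partial quotients of a positive rational $x$, its integer part included. We have $s(1)=1$, $s(1/x)=s(x)$ and $s(x+1)=s(x)+1$.

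If $x>1$, then $x=1+(x-1)$. If $x<1$, then $x=1\parallel\frac{x}{1-x}$. In both cases, the second operand has a value of $s$ smaller by one. By induction, $x$ is the resistance of a series-parallel network of size $s(x)$, and every cost function satisfies
$$c(x)\le s(x).\tag{1}$$
The same recursion shows that exactly $2^{n-1}$ rationals satisfy $s(x)=n$. Together with the height bound, this gives
$$2^{n-1}\le a(n)\le4^n\qquad\text{for all integers }n\ge1.\tag{2}$$

The next estimate is a weak form of a theorem of Yao and Knuth [12]. We include its short proof.

**Lemma 2.1** (Average cost of a fraction). *We have $\mathbb E\,[s(P/\mathbf u)]=O(\log^2P)$.*

*Proof.* Write $u/P=[0;\alpha_1,\dots,\alpha_m]$, and let $1=q_0\le q_1<\dots<q_m=P$ be the denominators of its convergents. Let $\langle t\rangle$ be the distance from $t$ to the nearest integer. For $1\le k\le m$,
$$0<\langle q_{k-1}u/P\rangle\le\frac1{q_k}\le\frac1{\alpha_kq_{k-1}}.$$
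No integer occurs more than twice among the $q_k$. Hence
$$s(P/u)=\sum_{k=1}^m\alpha_k\le2\sum_{q=1}^{P-1}\frac1{q\,\langle qu/P\rangle}.$$
For each $q$ in this sum, $q\mathbf u$ is uniform among the nonzero residues modulo $P$. The mean of $1/\langle q\mathbf u/P\rangle$ is therefore $O(\log P)$. Summing over $q$ gives the result. ∎

### 2.2. Integers with few prime factors

**Definition 2.2.** A family $(d_u)_{1\le u<P}$ of positive integers is *scattered* if every prime power that divides both $d_u$ and $d_w$ also divides $u-w$.

**Observation 2.3.** *For a positive rational $x$, let $d_u$ be the denominator of $x\parallel(P/u)$. Then $(d_u)$ is scattered, and $d_u\le2PH(x)$.*

Indeed, $d_u$ is the numerator of $1/x+u/P$, which gives the bound. Suppose that $\ell^k$ divides $d_u$ and $d_w$, with $k\ge1$. Then $1/x+u/P$ and $1/x+w/P$ both have $\ell$-adic valuation at least $k$. So does their difference $(u-w)/P$, and thus $\ell^k$ divides $u-w$.

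**Lemma 2.4** (Prime factors in a scattered family). *Let $(d_u)$ be scattered, with all $d_u\le Q$. Then*
$$\mathbb E\,[\omega(d_{\mathbf u})]\le2\log P+\frac{\log Q}{\log P}.\tag{3}$$
*Moreover, for every positive integer $D\le Q$,*
$$\mathbb E\,[\log\gcd(d_{\mathbf u},D)]\le2\log^2P+\frac{\log Q}{P-1}.\tag{4}$$

*Proof.* The indices $u$ for which $\ell^k$ divides $d_u$ lie in a single residue class modulo $\ell^k$. Consequently,
$$\mathbb P(\ell^k\mid d_{\mathbf u})\le\begin{cases}2/\ell^k&\text{if }\ell^k<P,\\[2pt]1/(P-1)&\text{if }\ell^k\ge P.\end{cases}$$

The primes below $P$ contribute at most $\sum_{\ell<P}2/\ell\le2\log P$ to the expectation in (3). An integer not exceeding $Q$ has at most $\log Q/\log P$ other prime factors. This proves (3).

For (4), we write
$$\log\gcd(d_u,D)=\sum_{\ell^k\mid D}\mathbf 1_{\ell^k\mid d_u}\log\ell,$$
where the sum is over prime powers. The terms with $\ell^k<P$ have total expectation at most $\sum_{2\le j<P}2(\log P)/j\le2\log^2P$. The others have total expectation at most $\frac1{P-1}\sum_{\ell^k\mid D}\log\ell=\frac{\log D}{P-1}$. ∎

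## 3. Counting sums

### 3.1. Recovering a summand

**Lemma 3.1** (Decoding). *Let $z$ be rational and $m\ge1$. Consider the decompositions $z=y+y'$ into rationals whose denominators $d,d'$ satisfy*
$$\omega(d)+\omega(d')\le m\qquad\text{and}\qquad\gcd(d,d')\le e^m.$$
*In these decompositions, $y$ takes at most $2^me^{2m}$ values modulo $1$.*

*Proof.* We may assume that such a decomposition exists. The denominator of $z$ divides $dd'$, so it has at most $m$ prime factors.

The group $\mathbb Q/\mathbb Z$ is the direct sum of its $\ell$-primary subgroups. Write $t_\ell$ for the $\ell$-primary component of $t$. Then $y_\ell$ has order $\ell^{v_\ell(d)}$, and $y'_\ell$ has order $\ell^{v_\ell(d')}$. Set
$$g=\gcd(d,d'),\qquad S=\{\ell:v_\ell(d)>v_\ell(d')\}.$$
Every prime of $S$ divides the denominator of $z$. Given $z$, there are thus at most $2^m$ possibilities for $S$.

In $\mathbb Q/\mathbb Z$, we have
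$$y-\sum_{\ell\in S}z_\ell=\sum_{\ell\notin S}y_\ell-\sum_{\ell\in S}y'_\ell .$$
Each term on the right has order dividing $g$. The right-hand side is therefore of the form $j/g$ with $0\le j<g\le e^m$, which leaves at most $e^{2m}$ possibilities. ∎

### 3.2. Approximate supermultiplicativity

**Proposition 3.2.** *There is a constant $C$ such that, for every cost function and all real $n\ge n'\ge1$,*
$$a\big(n+n'+Cn^{2/3}\big)\ge a(n)\,a(n')\,e^{-Cn^{2/3}}.\tag{5}$$

*Proof.* By Bertrand's postulate, there is an odd prime $P$ with $n^{1/3}\le\log P\le n^{1/3}+1$. Set $Q=2^{n+1}P$, so that $\log Q=O(n)$.

**First step: Assigning a sum to each pair.** Let $x,x'$ satisfy $c(x)\le n$ and $c(x')\le n'$. For $1\le u,u'<P$, put
$$y=x\parallel(P/u),\qquad y'=x'\parallel(P/u'),$$
and let $d,d'$ be their denominators. By Observation 2.3, these range over scattered families bounded by $Q$.

Choose $u,u'$ independently and uniformly, and consider
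$$s(P/u)+s(P/u')+\omega(d)+\omega(d')+\log\gcd(d,d').\tag{6}$$
We bound the mean of the first two terms by Lemma 2.1 and that of the next two by (3). For the last term we use (4), conditionally on $u'$. The mean of (6) is then
$$O\Big(\log^2P+\frac n{\log P}\Big)=O(n^{2/3}).$$

Hence there is an absolute constant $C_0\ge1$ such that, for each pair $(x,x')$, some choice of $(u,u')$ makes (6) at most $m:=C_0n^{2/3}$. Fix such a choice for each pair, and set $z(x,x')=y+y'$. By Definition 1.2 and (1),
$$c\big(z(x,x')\big)\le n+n'+m.$$

**Second step: Bounding the number of preimages.** Fix a value $z$. All terms of (6) are nonnegative, so Lemma 3.1 leaves at most $2^me^{2m}$ possibilities for $y$ modulo $1$. Since $0<y<P/u\le P$, there are at most $P$ possibilities for its integer part. There are fewer than $P^2$ possibilities for $(u,u')$.

These data determine the pair, because
$$\frac1x=\frac1y-\frac uP,\qquad\frac1{x'}=\frac1{z-y}-\frac{u'}P.$$
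We conclude that
$$a(n+n'+m)\ge\frac{a(n)\,a(n')}{2^me^{2m}P^3}.$$
As $a$ is nondecreasing, this gives (5). ∎

*Proof of Theorem 1.5.* By (2) and Proposition 3.2, the function $b=\log a$ satisfies the hypotheses of Lemma A.1. That lemma gives both the limit and the upper bound. The inequalities $2\le\lambda\le4$ come from (2). ∎

### 3.3. Integer complexity

*Proof of Theorem 1.7.* In this proof, $a(n)$ counts the positive integers $x$ with $\|x\|\le n$. By induction on an expression, $x\le2^{\|x\|}$, so $a(n)\le2^n$. The binary expansion gives $\|u\|\le1+3\log_2u$. By Lemma A.1, it suffices to prove (5) for this function $a$.

Take $P$ and $Q$ as above. Given $x,x'$ with $\|x\|\le n$ and $\|x'\|\le n'$, set $d=x+u$ and $d'=x'+u'$. Both families are scattered and bounded by $Q$. By Lemma 2.4, we can choose $u,u'$ such that
$$\omega(d)+\omega(d')+\log\gcd(d,d')\le m,$$
where $m=O(n^{2/3})$ does not depend on the pair. We assign to $(x,x')$ the integer $z=dd'$, whose complexity is at most $n+n'+O(\log P)$.

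Define $g$ and $S$ as in the proof of Lemma 3.1. Then
$$v_\ell(d)=\begin{cases}v_\ell(z)-v_\ell(g)&\text{if }\ell\in S,\\ v_\ell(g)&\text{otherwise.}\end{cases}$$
Thus $(z,S,g,u,u')$ determines $(x,x')$. Since $S$ is a set of prime factors of $z$, each $z$ has at most $2^me^mP^2$ preimages. This proves (5). ∎

## 4. The series-parallel class

### 4.1. Coding networks by trees

A series-parallel network of size $n$ is described by a rooted binary tree with $n$ leaves, whose internal nodes are labeled *series* or *parallel*. We do not order the two children of a node.

To each tree we attach a vector of positive integers. A leaf receives $(1,1)$. If the two subtrees of the root have vectors $(p,q)$ and $(p',q')$, the tree receives
$$(pq'+p'q,\ qq')\quad\text{for a series root},\qquad(pp',\ pq'+p'q)\quad\text{for a parallel root}.\tag{7}$$
The resistance is the ratio of the two coordinates, which need not be coprime.

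On the nonnegative quadrant, define
$$N(p,q)=\max\big(p+q/\varphi,\ q+p/\varphi\big).$$
We write $N(t)$ for the value of $N$ at the vector of a tree $t$. A leaf has $N=\varphi$, and the resistance of $t$ has height at most $N(t)$.

**Lemma 4.1** (Submultiplicativity). *If $v''$ is obtained from nonnegative vectors $v,v'$ by one of the operations (7), then $N(v'')\le N(v)N(v')$.*

*Suppose that $v,v'$ have positive coordinates, with ratios $r,r'$. In the series case, equality holds if and only if $\max(r,r')=1$. In the parallel case, it holds if and only if $\min(r,r')=1$.*

*Proof.* Exchanging the coordinates preserves $N$ and exchanges the two operations, so we only treat the series case. By homogeneity and continuity, we may take $v=(r,1)$ and $v'=(r',1)$ with $r\ge r'>0$. Then $v''=(r+r',1)$. Using $\varphi^2=\varphi+1$, we find
$$\varphi^2\big(N(v)N(v')-N(v'')\big)=\begin{cases}(r-1)(r'-1)+\varphi(rr'-1)&\text{if }r'\ge1,\\ \varphi\,r'(r-1)&\text{if }r\ge1\ge r',\\ (1-r)(1-r')&\text{if }r\le1\le r+r',\\ rr'&\text{if }r+r'\le1.\end{cases}$$
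This quantity is nonnegative, and it vanishes exactly when $r=1$. ∎

In particular, a tree with $k$ leaves satisfies $N(t)\le\varphi^k$. We call it *tight* if equality holds.

**Corollary 4.2.** *For each $k$, there are at most two tight trees with $k$ leaves.*

*Proof.* In a tight tree, equality holds in Lemma 4.1 at every internal node. Hence the subtree at a series node has resistance greater than $1$, and the subtree at a parallel node has resistance less than $1$. Only leaves have resistance $1$.

It follows that each internal node has a leaf as a child. If its other child is internal, it carries the opposite label. The tree is therefore determined by $k$ and the label of its root. ∎

### 4.2. Cutting a tree into pieces

A *context* is a tree in which one leaf has been replaced by a *hole*. Holes are not counted as leaves. Placing a vector in the hole and applying (7) defines a linear map $M$.

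If the context has $k$ leaves, Lemma 4.1 gives $N(Mv)\le\varphi^kN(v)$ for every nonnegative $v$. We call the context *tight* if equality holds for some nonzero $v$.

**Lemma 4.3** (Tight contexts). *For $k\ge1$, there are at most $10k$ tight contexts with $k$ leaves.*

*Proof.* The set $\{v\ge0:N(v)\le1\}$ is the convex hull of $0$, $(1,0)$, $(0,1)$ and $(1,1)/\varphi$. Since $v\mapsto N(Mv)$ is convex, a tight context attains equality at one of the last three points.

If it does so at $(1,1)/\varphi$, then replacing the hole by a leaf gives a tight tree. This accounts for at most $2(k+1)$ contexts.

Suppose that it does so at $(0,1)$. Let $(p,q)$ be the vector of the sibling of the hole. If their parent were a parallel node, its vector would be $(0,p)$. Since $N(0,p)<N(p,q)$, equality would fail. The parent is therefore a series node, and its vector is $(p,q)$. Deleting the hole and suppressing its parent leaves a tight tree with $k$ leaves. That tree has $2k-1$ nodes above which the hole could have been attached, so there are at most $2(2k-1)$ such contexts.

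The case of $(1,0)$ is symmetric. The total is at most $2(k+1)+4(2k-1)\le10k$. ∎

Fix an integer $L\ge1$. A *piece* is one of the following:

- a tree with at most $2L$ leaves;
- a context with between $1$ and $2L$ leaves;
- a single internal node whose two children are holes.

**Lemma 4.4** (Decomposition). *A tree with $n>L$ leaves can be assembled from at most $5n/L$ pieces, by inserting pieces into holes.*

*Proof.* Call a node *heavy* if its subtree has more than $L$ leaves. The heavy nodes with no heavy child have disjoint subtrees, so there are at most $n/L$ of them. Each of these subtrees has at most $2L$ leaves, and we take it as a piece.

There are fewer than $n/L$ nodes with two heavy children. Each of them gives a piece of the third kind.

The remaining heavy nodes have exactly one heavy child. They form at most $2n/L$ paths, since each path ends just above a node of one of the two previous types. Every node on these paths carries a non-heavy subtree with between $1$ and $L$ leaves. We cut each path greedily into contexts with at most $2L$ leaves, all but the last having at least $L$ leaves. This produces at most $n/L+2n/L$ contexts. ∎

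### 4.3. Back to resistances

*Proof of Theorem 1.8.* Call a piece *lossy* if it is a tree or a context that is not tight. There are finitely many pieces for a given $L$. Hence there is $\eta=\eta(L)>0$ such that, for every lossy piece with $k$ leaves, the factor $\varphi^k$ in the bounds above can be replaced by $e^{-\eta}\varphi^k$.

Multiplying these bounds over the pieces, we see that a tree with $n$ leaves and $j$ lossy pieces satisfies
$$N(t)\le\varphi^ne^{-\eta j}.\tag{8}$$
Let $n>L$, and decompose every tree with $n$ leaves as in Lemma 4.4. We distinguish two cases.

**Case $j\ge n/L^2$.** By (8), the resistance has height at most $\varphi^ne^{-\eta n/L^2}$. There are at most $\varphi^{2n}e^{-2\eta n/L^2}$ such rationals.

**Case $j<n/L^2$.** Here we count the trees themselves. All implied constants in this count are absolute.

- The pieces are arranged along a rooted tree with at most $5n/L$ vertices. There are $e^{O(n/L)}$ choices for this tree and for the set of its vertices that carry lossy pieces.
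- By Corollary 4.2 and Lemma 4.3, each piece that is not lossy can be chosen in $O(L^2)$ ways.
- Each lossy piece can be chosen in $e^{O(L)}$ ways, and there are fewer than $n/L^2$ of them.

The number of trees in this case is therefore at most $\exp\big(O(n\log(2L)/L)\big)$. We fix $L$ large enough for this to be at most $2^n$.

Combining the two cases gives
$$A_n\le\varphi^{2n}e^{-2\eta n/L^2}+2^n.$$
Hence $\lambda_{\mathrm{sp}}\le\max\big(2,\varphi^2e^{-2\eta/L^2}\big)<\varphi^2$. ∎

## Appendix A. A superadditivity lemma

The following is a variant of the extension of Fekete's lemma by de Bruijn and Erdős [3]. It allows an error in the argument of the function as well as in its value.

**Lemma A.1.** *Let $b:[1,\infty)\to[0,\infty)$ be nondecreasing, with $b(n)=O(n)$. Suppose that, for some $C>0$ and all $n\ge n'\ge1$,*
$$b\big(n+n'+Cn^{2/3}\big)\ge b(n)+b(n')-Cn^{2/3}.$$
*Then $b(n)/n$ converges to a limit $\beta$, and $b(n)\le\beta n+O(n^{2/3})$.*

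*Proof.* Set $K=10C$ and fix $M\ge\max(1,K^3)$. For integers $k\ge1$, put
$$e_k=K(k-k^{2/3})M^{2/3},$$
so that $0\le e_k\le kM$. We claim that
$$b(kM+e_k)\ge k\,b(M)-e_k.\tag{9}$$

This is clear for $k=1$. For $k\ge2$, let $i=\lceil k/2\rceil$ and $j=\lfloor k/2\rfloor$. Both $i/k$ and $j/k$ lie in $[1/3,2/3]$, so concavity gives $i^{2/3}+j^{2/3}-k^{2/3}\ge k^{2/3}/5$. Therefore
$$e_k-e_i-e_j\ge2C(kM)^{2/3}\ge C(2kM)^{2/3}.$$
We apply the hypothesis to $iM+e_i$ and $jM+e_j$, both of which are at most $2kM$. Monotonicity and induction then yield (9).

For large $n$, use (9) with $k=\lfloor n/(M+KM^{2/3})\rfloor$. Since $e_k\le kKM^{2/3}$, we obtain
$$\beta:=\liminf_{n\to\infty}\frac{b(n)}n\ \ge\ \frac{b(M)-KM^{2/3}}{M+KM^{2/3}}.$$
Equivalently, $b(M)\le\beta M+K(1+\beta)M^{2/3}$ for all $M\ge\max(1,K^3)$. This is the stated upper bound. It also shows that $\limsup b(M)/M\le\beta$. ∎
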